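\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scrD}{\mathscr{D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title[Twists of odd order of abelian varieties]{On the local-global principle for twists of odd order of abelian varieties}
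\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G15, 11R34}
\keywords{Twists of abelian varieties, local-global principle, complex multiplication.}

\begin{abstract}
Let $m$ be odd. We study whether two abelian varieties over a number field which, over every completion, are twists of each other by $m$th roots of unity must be so globally. Coppola, La Porta and Longo proved this in several cases, in particular for geometrically simple varieties of dimension at most $8$ on which the roots of unity act over the base field. We determine all pairs $(m,g)$ for which the principle holds for every geometrically simple abelian variety of dimension $g$. It holds for all odd $m$ if and only if no odd prime $p$ satisfies $p^2(p-1)\mid 2g$. The first failure occurs for cubic twists in dimension $9$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

By Faltings' theorem \cite{Fa}, two abelian varieties over a number field are isogenous as soon as they are isogenous over every completion. Fit\'e \cite{Fi} considered the same question for isogeny up to a quadratic twist. He showed that the answer is positive in dimension at most $3$ and negative in dimension $4$. Geometrically simple counterexamples were found by Ambrosi, Coppola and Fit\'e \cite{ACF} in dimension $12$, and by Mauri \cite{Ma} in dimension $4$.

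Coppola, La Porta and Longo \cite{CLL} took up the problem of deciding when the principle holds for twists by $m$th roots of unity, with emphasis on odd $m$. They proved that the obstruction is finite and that it vanishes in several cases. In particular \cite[Theorem C]{CLL}, it vanishes for all odd $m$ if the variety is geometrically simple of dimension $g\le 8$ and the roots of unity act over the base field. Our purpose is to settle the problem for every odd $m$ and every $g$.

We use the setting of \cite{CLL}. Throughout, $m\ge 3$ is odd. Let $A$ be an abelian variety of dimension $g$ over a number field $K$ with absolute Galois group $G_K$. Put $D:=\End(A_{\bar K})\otimes\Q$ and let $Z$ be the centre of $D$. A \emph{$\mu_m$-structure} on $A$ is an embedding $\Q(\zeta_m)\hookrightarrow Z$ with $G_K$-stable image. It makes $\mu_m\subset D^\times$ a $G_K$-module, and we call it \emph{rational} if the action on $\mu_m$ is trivial. Its existence forces $\varphi(m)\mid 2g$.

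The $K$-isogeny classes of abelian varieties which become isogenous to $A$ over $\bar K$ are classified by $H^1(K,D^\times)$. A class is \emph{$m$-atic} if it comes from $H^1(K,\mu_m)$. It is \emph{locally $m$-atic} if its restriction to $K_v$ comes from $H^1(K_v,\mu_m)$ for every finite place $v$. As $\mu_m$ is central, $H^1(K,\mu_m)$ acts on the set of locally $m$-atic classes, and we write $\Sha(A,m)$ for the set of orbits. The \emph{local-global principle} for $(A,m)$ says that every locally $m$-atic class is $m$-atic, that is, that $\Sha(A,m)$ has one element.

Suppose that $A$ is geometrically simple, so that $D$ is a division algebra and $Z$ is a field. Write $[D:Z]=e^2$. Let $\Gamma$ be the image of $G_K$ in $\Aut(Z)$, and let $\scrD$ be the set of images in $\Gamma$ of the decomposition groups of all finite places of $\bar K$.

\begin{thm}\label{I.1}
If $A$ is geometrically simple and $\gcd(e,m)=1$, then there is a bijection of pointed sets
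\begin{equation}\label{eq:I.1}
\Sha(A,m)\simeq \Ker\Big(H^2(\Gamma,\mu_m)\longrightarrow H^2(\Gamma,Z^\times)\times\prod_{\Delta\in\scrD}H^2(\Delta,\mu_m)\Big).
\end{equation}
\end{thm}

For any number field $Z\supset\Q(\zeta_m)$ and any subgroup $\Gamma\subset\Aut(Z)$, put
\begin{equation}\label{eq:I.2}
S_m(Z,\Gamma):=\Ker\Big(H^2(\Gamma,\mu_m)\longrightarrow H^2(\Gamma,Z^\times)\times\prod_{\Delta\subset\Gamma\ \mathrm{cyclic}}H^2(\Delta,\mu_m)\Big).
\end{equation}
By Chebotarev's theorem $\scrD$ contains all cyclic subgroups, so the group \eqref{eq:I.1} is contained in $S_m(Z,\Gamma)$. The next result shows that this bound is often attained.

\begin{thm}\label{I.2}
Let $Z$ be a CM field which is Galois over $\Q$, and let $\Phi\subset\Gal(Z/\Q)$ be a primitive CM type. Let $\Gamma\subset\Gal(Z/\Q)$ be a subgroup of odd order with $\gamma\Phi\gamma^{-1}=\Phi$ for all $\gamma\in\Gamma$. Then there are a number field $K$ and a geometrically simple abelian variety $A$ over $K$ of dimension $[Z:\Q]/2$ such that $D=Z$, the image of $G_K$ in $\Aut(Z)$ is $\Gamma$, and every member of $\scrD$ is cyclic. If $\zeta_m\in Z$, then $\Sha(A,m)\simeq S_m(Z,\Gamma)$.
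\end{thm}

Call $m$ \emph{exceptional} if $S_m(\Q(\zeta_m),P)\neq0$ for some prime $p\mid m$ and some $p$-subgroup $P$ of $\Gal(\Q(\zeta_m)/\Q)$. Such a group $P$ is not cyclic, so prime powers are never exceptional. Our main result is the following.

\begin{thm}\label{I.3}
Let $g\ge1$ and suppose that $n:=2g/\varphi(m)$ is an integer. Consider $g$-dimensional abelian varieties $A$ with $\mu_m$-structure over number fields.
\begin{enumerate}
\item[\rm(1)] The local-global principle fails for some geometrically simple $A$ if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $p^2\mid n$ for some prime $p\mid m$;
\item[\rm(b)] $p\mid n$ and $p\mid\varphi(m)$ for some prime $p\mid m$;
\item[\rm(c)] $m$ is exceptional.
\end{enumerate}
\item[\rm(2)] It fails for some geometrically simple $A$ with rational $\mu_m$-structure if and only if {\rm(a)} holds.
\item[\rm(3)] It fails for some $A$ with rational $\mu_m$-structure, not necessarily simple, if and only if $\gcd(n,m)>1$.
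\end{enumerate}
\end{thm}

\begin{cor}\label{I.4}
The local-global principle holds for all odd $m$ and all geometrically simple abelian varieties of dimension $g$ with $\mu_m$-structure if and only if no odd prime $p$ satisfies $p^2(p-1)\mid 2g$.
\end{cor}

Thus the dimensions in which the principle can fail are the multiples of $9$, $50$, $147$, $605,\dots$. In particular the bound $g\le8$ of \cite[Theorem C]{CLL} is sharp, and the rationality hypothesis in that theorem can be dropped. We also have the following complements.

\begin{thm}\label{I.5}\leavevmode
\begin{enumerate}
\item[\rm(1)] If $p\mid m$ and $p^r\mid n$ with $r\geq2$, then there is a geometrically simple $A$ of dimension $g$ with rational $\mu_m$-structure and $\Sha(A,m)\simeq(\ZZ/p\ZZ)^{r(r-1)/2}$.
\item[\rm(2)] A squarefree $m$ is exceptional if and only if the Hasse norm principle fails for $\Q(\zeta_m)/F$ for some subfield $F$ such that $[\Q(\zeta_m):F]$ is a power of a prime divisor of $m$. For instance, $3\cdot7\cdot181$ is exceptional.
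\item[\rm(3)] There is a geometrically simple $A$ of dimension $147$ with $\mu_7$-structure such that $D$ is commutative, $\mu_7^{G_K}=1$, and the local-global principle fails.
\end{enumerate}
\end{thm}

By part (3), the statement of Theorem B in the introduction of \cite{CLL} needs a further hypothesis. It suffices to assume that $\Gamma$ is abelian; see Corollary~\ref{cor:positive}.

Two families of decomposition groups enter the counterexamples. Those of $Z/Z^\Gamma$ control whether a class in $H^2(\Gamma,\mu_m)$ gives a twist of $A$. Those in $\scrD$ decide whether this twist is locally $m$-atic. When both families consist of cyclic groups, every nonzero alternating form on $\Gamma=(\ZZ/p\ZZ)^r$ gives a counterexample. The main difficulty is to realize $\Gamma$ on the endomorphisms of an abelian variety of the smallest possible dimension $[Z:\Q]/2$. Such a variety has complex multiplication, and it must be descended to a field which does not contain its reflex field. We remove the obstruction to this descent by using a polarization and complex conjugation. The base field is produced by the proof and is not prescribed.

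Extensions with cyclic decomposition groups are a classical source of failures of the Hasse principle for tori \cite[\S11.4]{Ta}. They were used to prescribe Tamagawa numbers by Katayama \cite{Ka} and by Liang, Oki, Yang and Yu \cite{LOYY}, and we choose auxiliary primes as in \cite{Ka} and \cite[Appendix]{LOYY}. The descent cocycle is the analogue of the one used by Ribet \cite{Ri} for $\Q$-curves. Our arguments with reduced norms and determinants extend the coprimality criterion of \cite[Theorem 7.9]{CLL}. The representations used for Theorem~\ref{I.3}(3) are those of Blasius \cite{Bl}.

Section~\ref{sec:P} collects standard facts. Theorems~\ref{I.1} and \ref{I.2} are proved in Sections~\ref{sec:C} and \ref{sec:D}. In Section~\ref{sec:F} we compute $S_m(Z,\Gamma)$ for suitable abelian fields, and in Section~\ref{sec:S} we deduce the classification for geometrically simple varieties. Section~\ref{sec:N} contains the non-simple case and the example of dimension $147$.

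\section{Preliminaries and known results}\label{sec:P}

\subsection{Descent and twists}\label{sec:P.1}
Morphisms of abelian varieties are taken in the isogeny category. In this category Galois descent is effective \cite[Theorem 8.2 and its proof]{Ri}. That is, let $N/K$ be a finite Galois extension, let $A_0$ be an abelian variety over $N$, and let $f_\sigma\colon{}^\sigma\!A_0\to A_0$ be isomorphisms with $f_{\sigma\tau}=f_\sigma\circ{}^\sigma\! f_\tau$ for $\sigma,\tau\in\Gal(N/K)$. Then there are an abelian variety $A$ over $K$ and an isomorphism $\theta\colon A_N\to A_0$ with $f_\sigma=\theta\circ{}^\sigma\theta^{-1}$. This gives the classification of twists by $H^1(K,D^\times)$.

\begin{lemma}\label{lm:faltings}
A class in $H^1(K,D^\times)$ which is trivial at all finite places is trivial.
\end{lemma}
\begin{proof}
The corresponding twist has the same Frobenius traces as $A$ at almost all places. So it is $K$-isogenous to $A$ by \cite{Fa}.
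\end{proof}

\subsection{Cyclic modules of odd order}

\begin{lemma}\label{lm:sha2}
Let $C$ be a $G_K$-module which is cyclic of odd order as a group. A class in $H^2(K,C)$ which vanishes at all finite places is zero.
\end{lemma}
\begin{proof}
We may assume that $|C|=p^a$ with $p$ prime. The class vanishes at the infinite places because $p$ is odd. By Poitou--Tate duality \cite[\S8.6]{NSW}, it suffices to show that $\Sha^1(K,C')=0$, where $C'=\Hom(C,\bar K^\times)$. The image $Q$ of $G_K$ in $\Aut(C')=(\ZZ/p^a\ZZ)^\times$ is cyclic. By Chebotarev's theorem, a class in $\Sha^1(K,C')$ is inflated from $Q$, and $Q$ is a decomposition group. Hence the class is zero.
\end{proof}

\begin{lemma}\label{lm:disjoint}
Let $L/K$ be a finite Galois extension, $C$ a module as in Lemma~\ref{lm:sha2}, and $\beta\in H^2(K,C)$. There is a finite extension $K'/K$ such that $K'\cap L=K$, the extension $LK'/K'$ is unramified at all finite places, and $\beta$ vanishes over $K'$.
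\end{lemma}
\begin{proof}
Let $\Sigma$ be the finite set of finite places $v$ at which $L$ ramifies or $\beta_v\ne0$. For $v\in\Sigma$, choose a finite extension $M_v/K_v$ which kills $\beta_v$ and contains a completion of $L$. After enlarging these fields we may assume that they have a common degree $d$. Choose a finite place $v_0\notin\Sigma$ and a totally ramified extension $M_{v_0}/K_{v_0}$ of degree $d$. Weak approximation and Krasner's lemma give an extension $K'/K$ with $K'\otimes_KK_v\simeq M_v$ for all $v\in\Sigma\cup\{v_0\}$.

Ramification at $v_0$ shows that $K'\cap L=K$. The places above $\Sigma$ split completely in $LK'/K'$, and the other finite places are unramified. Finally, $\beta$ vanishes over $K'$ by Lemma~\ref{lm:sha2}.
\end{proof}

\subsection{CM types}\label{sec:P.3}
Let $Z\subset\bar\Q\subset\C$ be a CM field which is Galois over $\Q$. Complex conjugation induces a central element $\iota\in\Gal(Z/\Q)$, and a CM type $\Phi$ is a set of representatives of $\Gal(Z/\Q)/\langle\iota\rangle$. It is primitive if $\Phi h=\Phi$ only for $h=1$. There is an abelian variety of type $(Z,\Phi)$ over $\bar\Q$, and it is unique up to $Z$-linear isogeny. If $\Phi$ is primitive, this variety is simple with endomorphism algebra $Z$, and every Rosati involution is $\iota$. For these facts see \cite[\S\S5, 6, 8, 12]{Sh}.

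We need two cases of Schappacher's existence theorem \cite{Sc}, and we include short proofs.

\begin{lemma}\label{lm:type}
Every abelian CM field of degree $2g\ge18$ has a primitive CM type. So does $\Q(\zeta_m)$.
\end{lemma}
\begin{proof}
There are $2^g$ CM types. Each of the $2g-1$ elements $h\neq1$ fixes at most $2^{g/2}$ of them, and $2g<2^{g/2}$ for $g\ge9$. This proves the first assertion.

For the second, take $\Phi=\{a\in(\ZZ/m\ZZ)^\times:0<a<m/2\}$. If $\Phi h=\Phi$ and $h\ne1$, then $1<h<m/2$. Choose $j$ with $m/2<2^jh<m$. Then $2^j\in\Phi$ and $2^jh\notin\Phi$, a contradiction.
\end{proof}

\section{Cohomological description of the obstruction}\label{sec:C}

In this section $A$ is geometrically simple and has a $\mu_m$-structure.

\subsection{The centre}
Let $\Sel_Z\subset H^1(K,Z^\times)$ be the subgroup of classes which come from $H^1(K_v,\mu_m)$ at every finite place $v$. Let $\Sha_Z$ be its quotient by the image of $H^1(K,\mu_m)$.

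\begin{prop}\label{prop:centre}
The group $\Sha_Z$ is isomorphic to the right-hand side of \eqref{eq:I.1}.
\end{prop}
\begin{proof}
Put $M:=Z^\times/\mu_m$, and let $X\subset H^1(K,M)$ be the subgroup of classes which vanish at all finite places. The exact sequence
\[
H^1(K,\mu_m)\to H^1(K,Z^\times)\to H^1(K,M)\to H^2(K,\mu_m)
\]
and its local analogues identify $\Sha_Z$ with the kernel of $X\to H^2(K,\mu_m)$. This map is zero by Lemma~\ref{lm:sha2}. Hence $\Sha_Z\simeq X$.

Let $G_L$ be the kernel of $G_K\to\Gamma$. A class in $X$ restricts to a continuous homomorphism $G_L\to M$ which kills all decomposition groups, and is therefore zero. So the class is inflated from $\Gamma$. Since inflation is injective on $H^1$, both globally and locally, we get
\[
X=\Ker\Big(H^1(\Gamma,M)\to\prod_{\Delta\in\scrD}H^1(\Delta,M)\Big).
\]
Every subgroup $\Delta\subset\Gamma$ acts faithfully on the field $Z$, so $H^1(\Delta,Z^\times)=0$ by Hilbert's Theorem 90. The connecting map therefore gives an isomorphism
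\[
H^1(\Delta,M)\simeq\Ker\big(H^2(\Delta,\mu_m)\to H^2(\Delta,Z^\times)\big).
\]
These isomorphisms commute with restriction, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{I.1}}
We show that the map $j\colon\Sha_Z\to\Sha(A,m)$ induced by $Z^\times\subset D^\times$ is bijective. By Proposition~\ref{prop:centre} the group $\Sha_Z$ is killed by $m$, so $\Sel_Z$ is killed by $m^2$. Hence the $e$th power map is bijective on both groups.

The reduced norm $\Nrd\colon D^\times\to Z^\times$ is $G_K$-equivariant and restricts to $z\mapsto z^e$ on $Z^\times$. It induces a map $\Sha(A,m)\to\Sha_Z$ whose composite with $j$ is the $e$th power map. So $j$ is injective.

Let $\xi\in H^1(K,D^\times)$ be locally $m$-atic. Choose $z\in\Sel_Z$ with $z^e=\Nrd(\xi)$, and put $\xi':=z^{-1}\xi$. Then $\xi'$ is locally $m$-atic and $\Nrd(\xi')=1$. At a finite place $v$, the class $\xi'$ comes from some $\chi_v\in H^1(K_v,\mu_m)$. The image of $\chi_v$ in $H^1(K_v,Z^\times)$ is killed by $m$. It is also killed by $e$, because $\Nrd(\xi')=1$. So this image is trivial, and $\xi'$ is trivial at $v$. By Lemma~\ref{lm:faltings}, $\xi'$ is trivial. Thus $\xi$ is the image of $z$, and $j$ is surjective. \qed

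\begin{cor}\label{cor:positive}
Assume that $\gcd(e,m)=1$. Assume also that for every prime $p\mid m$, either the Sylow $p$-subgroups of $\Gamma$ are cyclic, or some central element of $\Gamma$ acts nontrivially on $\mu_p$. Then the local-global principle holds for $(A,m)$. This applies in particular if $D$ is commutative, $\Gamma$ is abelian and $\mu_m^{G_K}=1$.
\end{cor}
\begin{proof}
In the first case, restriction to a cyclic subgroup is injective on the $p$-part of $H^2(\Gamma,\mu_m)$. In the second case, the central element acts on the $p$-part of $\mu_m$ by an integer $k\not\equiv1\pmod p$. It acts trivially on cohomology, so the $p$-part of $H^2(\Gamma,\mu_m)$ is killed by $k-1$ and vanishes. Hence the group \eqref{eq:I.1} is zero.
\end{proof}

\section{Descent of CM abelian varieties}\label{sec:D}

We now prove Theorem~\ref{I.2}. Fix $Z\subset\bar\Q\subset\C$. Let $c\in G_\Q$ be complex conjugation, and write $\bar z=c(z)$. Let $H_0\subset H\subset G_\Q$ be the preimages of $\Gamma\subset\Gamma\times\langle\iota\rangle$. Call a subgroup of $H_0$ \emph{full} if it is open and maps onto $\Gamma$.

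\subsection{The descent cocycle}
Let $A_0$ be an abelian variety of type $(Z,\Phi)$ over $\bar\Q$, and identify its endomorphism algebra with $Z$. For $\sigma\in H$ and $z\in Z$, we write ${}^\sigma z$ for the conjugate endomorphism of ${}^\sigma\!A_0$, and $\sigma(z)$ for the conjugate element of $Z$.

If we let $\sigma(z)$ act on ${}^\sigma\!A_0$ as ${}^\sigma z$, then ${}^\sigma\!A_0$ has type $\sigma\Phi\sigma^{-1}=\Phi$. So there is an isogeny $f_\sigma\colon{}^\sigma\!A_0\to A_0$ with
\begin{equation}\label{eq:f}
f_\sigma\circ{}^\sigma z=\sigma(z)\circ f_\sigma\qquad(z\in Z).
\end{equation}
Fix a polarization $\lambda\colon A_0\to A_0^\vee$. We may assume that $A_0$, $\lambda$, the endomorphisms and the $f_\sigma$ are defined over a Galois number field $N\supset Z$, and that $f_\sigma$ depends only on $\sigma|_N$. Then
\[
t(\sigma,\tau):=f_\sigma\circ{}^\sigma\! f_\tau\circ f_{\sigma\tau}^{-1}
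\]
is a continuous $2$-cocycle of $H$ with values in $Z^\times$, for the natural action. Put $U:=\{z\in Z^\times:z\bar z=1\}$.

\begin{lemma}\label{lm:pol}
The class $2[t]\in H^2(H,Z^\times)$ comes from $H^2(H,U)$.
\end{lemma}
\begin{proof}
For an isogeny $f\colon B\to A_0$ and a morphism $\nu\colon B\to B^\vee$, put $f_*\nu:=(f^{-1})^\vee\circ\nu\circ f^{-1}$. Define $a_\sigma\in Z^\times$ by $(f_\sigma)_*({}^\sigma\lambda)=\lambda\circ a_\sigma$. By \eqref{eq:f},
\[
(f_\sigma\circ{}^\sigma\! f_\tau)_*({}^{\sigma\tau}\lambda)=\lambda\circ a_\sigma\,\sigma(a_\tau).
\]
Since the Rosati involution is $\iota$,
\[
\big(t(\sigma,\tau)f_{\sigma\tau}\big)_*({}^{\sigma\tau}\lambda)=\lambda\circ a_{\sigma\tau}\,\big(t(\sigma,\tau)\,\overline{t(\sigma,\tau)}\big)^{-1}.
\]
The two left-hand sides are equal, so $t\bar t$ is a coboundary. Hence $t^2$ is cohomologous to $t/\bar t$, which takes values in $U$.
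\end{proof}

\subsection{Removing the obstruction}

\begin{lemma}\label{lm:odd}
Let $V$ be a discrete $H$-module in which every element has finite odd order. Suppose that $G_Z$ acts trivially and that $c$ acts as $-1$. Then every class in $H^1(H,V)$ vanishes on some full subgroup.
\end{lemma}
\begin{proof}
Let $b$ be a cocycle in the class. The coboundary of $x\in V$ takes the value $-2x$ at $c$, so we may assume that $b(c)=0$. The set $H_1:=\{\sigma\in H_0:b(\sigma)=0\}$ is an open subgroup. We show that it is full.

Let $\sigma\in H_0$. As $\iota$ is central, $\rho:=\sigma c\sigma^{-1}c$ lies in $G_Z$. The cocycle relation gives
\[
b(\rho)=b(\sigma)+\sigma c\,b(\sigma^{-1})=b(\sigma)-\sigma\, b(\sigma^{-1})=2b(\sigma).
\]
Since $\rho$ acts trivially on $V$, we get $b(\rho^k\sigma)=(2k+1)b(\sigma)$ for all $k\ge0$. This is zero for a suitable $k$. Then $\rho^k\sigma\in H_1$ has the same image in $\Gamma$ as $\sigma$.
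\end{proof}

\begin{prop}\label{prop:kill}
There is a number field $K$ such that $G_K$ is full, $[t]$ vanishes on $G_K$, and $KZ/K$ is unramified at all finite places.
\end{prop}
\begin{proof}
Let $\mu$ be the group of roots of unity in $Z$. The module $U_0:=U/\mu$ is torsion-free, and $c$ acts on it as $-1$. As $U_0\otimes\Q$ has no higher cohomology, there is an isomorphism
\[
H^2(H,U_0)\simeq H^1(H,U_0\otimes\Q/\ZZ),
\]
compatible with restriction to open subgroups.

Let $u\in H^2(H,U)$ lift $2[t]$, as in Lemma~\ref{lm:pol}. For large $s$, the image of $2^su$ in $H^1(H,U_0\otimes\Q/\ZZ)$ comes from the odd part of $U_0\otimes\Q/\ZZ$. By Lemma~\ref{lm:odd} it vanishes on a full subgroup $H_1$. On $H_1$, the class $2^su$ therefore comes from $H^2(H_1,\mu)$. After increasing $s$, it comes from the odd part of $\mu$, which is a cyclic group. Lemma~\ref{lm:disjoint} now gives a full subgroup $G_{K'}\subset H_1$ on which $2^{s+1}[t]$ vanishes, and such that $K'Z/K'$ is unramified at all finite places.

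The cocycle $t|_{G_{K'}}$ is inflated from the finite group $Q:=\Gal(NK'/K')$. Let $Q'\subset Q$ be minimal among the subgroups which map onto $\Gamma$. The kernel of $Q'\to\Gamma$ lies in the Frattini subgroup of $Q'$. The orders of a finite group and of its Frattini quotient have the same prime divisors, so $|Q'|$ is odd. Let $G_K$ be the preimage of $Q'$. It is full, and on it $[t]$ is killed both by $|Q'|$ and by $2^{s+1}$. So $[t]$ vanishes on $G_K$. The extension $KZ/K$ remains unramified at the finite places.
\end{proof}

\subsection{Proof of Theorem~\ref{I.2}}
Take $K$ as in Proposition~\ref{prop:kill}. On $G_K$ write $t(\sigma,\tau)=z_\sigma\,\sigma(z_\tau)\,z_{\sigma\tau}^{-1}$, with a continuous cochain $z_\sigma\in Z^\times$. Then the maps $z_\sigma^{-1}f_\sigma$ form a descent datum, and they still satisfy \eqref{eq:f}. By Section~\ref{sec:P.1} they define an abelian variety $A$ over $K$ which is geometrically isogenous to $A_0$. By \eqref{eq:f}, the action of $G_K$ on $D=Z$ is the natural one. Its image is $\Gal(KZ/K)=\Gamma$. As $KZ/K$ is unramified at all finite places, $\scrD$ is the set of cyclic subgroups of $\Gamma$. The last assertion follows from Theorem~\ref{I.1}. \qed

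\section{Construction of abelian CM fields}\label{sec:F}

\subsection{Classes which vanish on cyclic subgroups}
For a finite group $\Gamma$ and a $\Gamma$-module $C$, let $H^2_{\rm cyc}(\Gamma,C)\subset H^2(\Gamma,C)$ be the subgroup of classes which vanish on all cyclic subgroups.

\begin{lemma}\label{lm:cyc}
Let $p$ be an odd prime, $\Gamma$ a finite abelian $p$-group, and $C$ a $\Gamma$-module which is cyclic of order $p^a>1$.
\begin{enumerate}
\item[\rm(1)] If the action is trivial, then regarding alternating bilinear forms as cocycles gives an isomorphism $\Hom(\wedge^2\Gamma,C)\simeq H^2_{\rm cyc}(\Gamma,C)$.
\item[\rm(2)] If $\Gamma\simeq(\ZZ/p\ZZ)^2$, then $H^2_{\rm cyc}(\Gamma,C)\ne0$ for every action.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Sending a cocycle $f$ to the form $f(x,y)-f(y,x)$ defines a map $H^2(\Gamma,C)\to\Hom(\wedge^2\Gamma,C)$ with kernel $\Ext(\Gamma,C)$. It multiplies alternating forms by $2$. Hence
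\[
H^2(\Gamma,C)=\Ext(\Gamma,C)\oplus\Hom(\wedge^2\Gamma,C).
\]
Alternating forms vanish on cyclic subgroups, while $\Ext(\Gamma,C)$ is detected on the cyclic direct factors of $\Gamma$.

(2) By (1) we may assume that the action is nontrivial. Then $a\geq2$, and the kernel $\Delta_0$ of the action has order $p$. Let $\Delta\neq\Delta_0$ be any other subgroup of order $p$. It has a generator which acts as $1+p^{a-1}$. So $C^\Delta=pC$, and the norm of $\Delta$ acts as $p$. Thus $\hat H^0(\Delta,C)=0$. Since the Herbrand quotient is $1$, all Tate cohomology of $\Delta$ in $C$ vanishes.

Inflation therefore gives $H^2(\Gamma,C)\simeq H^2(\Gamma/\Delta,pC)=pC/p^2C\ne0$. Restriction to $\Delta_0$ is the map $pC/p^2C\to C/pC$ induced by the inclusion, which is zero. So $H^2_{\rm cyc}(\Gamma,C)=H^2(\Gamma,C)$.
\end{proof}

\begin{lemma}\label{lm:brauer}
Let $Z\supset\Q(\zeta_m)$ be a number field and $\Gamma\subset\Aut(Z)$. A class in $H^2(\Gamma,\mu_m)$ which vanishes on all decomposition groups of $Z/Z^\Gamma$ lies in $S_m(Z,\Gamma)$. If these groups are all cyclic, then $S_m(Z,\Gamma)=H^2_{\rm cyc}(\Gamma,\mu_m)$.
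\end{lemma}
\begin{proof}
Every cyclic subgroup is a decomposition group. Moreover, the image of the class in $H^2(\Gamma,Z^\times)\subset\Br(Z^\Gamma)$ is everywhere locally trivial, so it is zero by the Albert--Brauer--Hasse--Noether theorem.
\end{proof}

\subsection{Auxiliary primes}
The next lemma is the inductive step of the construction in \cite{Ka} and \cite[Appendix]{LOYY}.

\begin{lemma}\label{lm:prime}
Let $N$ be a Galois number field and $p$ an odd prime. There is a cyclic field $E$ of degree $p$, linearly disjoint from $N$, such that every decomposition group in $\Gal(NE/\Q)=\Gal(N/\Q)\times\Gal(E/\Q)$ is either cyclic or a decomposition group of $N/\Q$ contained in the first factor.
\end{lemma}
\begin{proof}
Let $\ell_1,\dots,\ell_k$ be the primes which ramify in $N$. Choose a prime $q$ which splits completely in $N(\zeta_p,\ell_1^{1/p},\dots,\ell_k^{1/p})$, and let $E$ be the subfield of degree $p$ of $\Q(\zeta_q)$. Since $q$ is totally ramified in $E$ and splits completely in $N$, the two fields are linearly disjoint and the decomposition group at $q$ is $\Gal(E/\Q)$. Each $\ell_i$ is a $p$th power modulo $q$, so it splits completely in $E$. All other primes are unramified in $NE$.
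\end{proof}

\begin{prop}\label{prop:fields}
Let $2g=n\varphi(m)$ and let $p\mid m$ be prime. In each of the following cases there are an abelian CM field $Z\supset\Q(\zeta_m)$ of degree $2g$ and a subgroup $\Gamma\subset\Gal(Z/\Q)$ of odd order with the stated properties.
\begin{enumerate}
\item[\rm(1)] If $p^r\mid n$, then $\Gamma$ fixes $\zeta_m$ and $S_m(Z,\Gamma)\simeq(\ZZ/p\ZZ)^{r(r-1)/2}$.
\item[\rm(2)] If $p\mid n$ and $p\mid\varphi(m)$, then $S_m(Z,\Gamma)\ne0$.
\item[\rm(3)] If $m$ is exceptional, then $S_m(Z,\Gamma)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case $E'$ denotes a cyclic field, linearly disjoint from the compositum of the other fields, whose degree is chosen so that $[Z:\Q]=2g$. The group $\Gamma$ acts trivially on $E'$. Note that the higher cohomology of a $p$-group in $\mu_m$ depends only on the $p$-part of $\mu_m$.

(1) Apply Lemma~\ref{lm:prime} $r$ times, starting from $N=\Q(\zeta_m)$. This gives cyclic fields $E_1,\dots,E_r$ of degree $p$ such that each decomposition group of $\Q(\zeta_m)E_1\cdots E_r$ over $\Q$ is cyclic or lies in the factor $\Gal(\Q(\zeta_m)/\Q)$. Put $Z:=\Q(\zeta_m)E_1\cdots E_rE'$ and $\Gamma:=\prod_i\Gal(E_i/\Q)$. All decomposition groups of $Z/Z^\Gamma$ are cyclic. By Lemmas~\ref{lm:brauer} and \ref{lm:cyc}(1), we get $S_m(Z,\Gamma)\simeq\Hom(\wedge^2\Gamma,\mu_m)$.

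(2) Choose $\tau\in\Gal(\Q(\zeta_m)/\Q)$ of order $p$, and take $E$ as in Lemma~\ref{lm:prime} for $N=\Q(\zeta_m)$. Put $Z:=\Q(\zeta_m)EE'$ and $\Gamma:=\langle\tau\rangle\times\Gal(E/\Q)$. A decomposition group of $Z/Z^\Gamma$ embeds in a cyclic group or lies in $\langle\tau\rangle$, so it is cyclic. Now apply Lemmas~\ref{lm:brauer} and \ref{lm:cyc}(2).

(3) Take $P$ as in the definition of an exceptional integer. Put $Z:=\Q(\zeta_m)E'$ and $\Gamma:=P$. Then $S_m(Z,\Gamma)\supset S_m(\Q(\zeta_m),P)\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{I.5}(2)}
Let $m$ be squarefree and $p\mid m$. Let $P\subset\Gal(\Q(\zeta_m)/\Q)$ be a $p$-subgroup with fixed field $F$, and write $P_v$ for the decomposition group at a place $v$ of $F$. Since $\mu_p\subset F$, Lemma~\ref{lm:cyc}(1) gives $H^2_{\rm cyc}(P,\mu_m)=\Hom(\wedge^2P,\mu_p)$. We claim that the image of such a form $\alpha$ in $\Br(F_v)$ is zero if and only if the form $\alpha|_{P_v}$ is zero.

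This is clear if $P_v$ is cyclic. Otherwise $v$ is finite and ramified. It does not lie above $p$, because the inertia group of $\Q(\zeta_m)/\Q$ at $p$ has order $p-1$. So $H^1(F_v,\ZZ/p\ZZ)$ has dimension $2$ and equals $\Hom(P_v,\ZZ/p\ZZ)$. Let $\chi_1,\chi_2$ be a basis, and identify $\mu_p$ with $\ZZ/p\ZZ$. Then $\alpha|_{P_v}=k(\chi_1\otimes\chi_2-\chi_2\otimes\chi_1)$ for some $k\in\ZZ/p\ZZ$, and its class in $\Br(F_v)$ is $2k\,\chi_1\cup\chi_2$. The cup product is alternating and, by local duality, nondegenerate. So $\chi_1\cup\chi_2\ne0$, and the claim follows.

We conclude that $S_m(\Q(\zeta_m),P)=\Hom(W,\mu_p)$, where $W$ is the cokernel of $\bigoplus_v\wedge^2P_v\to\wedge^2P$. By Tate's theorem \cite[\S11.4]{Ta}, the $p$-group $W$ is isomorphic to the group of elements of $F^\times$ which are everywhere local norms from $\Q(\zeta_m)$, modulo global norms. This proves the criterion.

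Finally, $181\equiv-1\pmod 7$ and $7^6\equiv-1\pmod{181}$, so each of the primes $7$ and $181$ is a cube modulo the other. The compositum of the cyclic cubic fields of conductors $7$ and $181$ therefore has only cyclic decomposition groups. For $m=3\cdot7\cdot181$, the Sylow $3$-subgroup $P$ maps onto its Galois group $(\ZZ/3\ZZ)^2$. Hence $W$ maps onto $\wedge^2(\ZZ/3\ZZ)^2\neq0$. \qed

\section{Geometrically simple abelian varieties}\label{sec:S}

\subsection{Counterexamples}
Let $(Z,\Gamma)$ be a pair from Proposition~\ref{prop:fields} with $S_m(Z,\Gamma)\ne0$. Then $\Gamma$ is a non-cyclic group of odd order, so $[Z:\Q]\ge18$. By Lemma~\ref{lm:type} the field $Z$ has a primitive CM type, which is invariant under conjugation because $Z$ is abelian. Theorem~\ref{I.2} gives a geometrically simple $A$ of dimension $g$ with $\Sha(A,m)\simeq S_m(Z,\Gamma)$. In case (1) of the proposition, its $\mu_m$-structure is rational. This proves Theorem~\ref{I.5}(1) and the ``if'' parts of Theorem~\ref{I.3}(1) and (2).

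For $(m,g)=(3,9)$, one can take for $Z$ the compositum of $\Q(\zeta_3)$ and the cyclic cubic fields of conductors $7$ and $181$, with $\Gamma=\Gal(Z/\Q(\zeta_3))$.

\subsection{End of the proof of Theorem~\ref{I.3}(1) and (2)}
Let $A$ be geometrically simple of dimension $g$. Suppose that the principle fails for $(A,m)$ and that (a) does not hold. We must show that the $\mu_m$-structure is not rational, and that (b) or (c) holds.

Put $d:=[Z:\Q(\zeta_m)]$. Since $H_1(A(\C),\Q)$ is a vector space over $D$, we have $e^2d\mid n$. As (a) fails, $\gcd(e,m)=1$. By Theorem~\ref{I.1}, the group $S_m(Z,\Gamma)$ has an element of prime order $p\mid m$. Its restriction $\alpha$ to a Sylow $p$-subgroup $P$ of $\Gamma$ is a nonzero element of $S_m(Z,P)$. In particular $P$ is not cyclic.

Let $P_0\subset P$ be the subgroup which fixes $\zeta_m$. Its order divides $d$, hence $n$, so $|P_0|\le p$. Thus $P\ne P_0$. This shows that the $\mu_m$-structure is not rational and that $p\mid\varphi(m)$. If $p\mid n$, then (b) holds.

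Suppose that $p\nmid n$. Then $p\nmid d$ and $P_0=1$, so $P$ embeds in $\Gal(\Q(\zeta_m)/\Q)$. The norm $Z^\times\to\Q(\zeta_m)^\times$ is $P$-equivariant and is the $d$th power map on $\mu_m$. Hence $d\alpha$ vanishes in $H^2(P,\Q(\zeta_m)^\times)$. So $d\alpha$ is a nonzero element of $S_m(\Q(\zeta_m),P)$, and (c) holds. \qed

\subsection{Proof of Corollary~\ref{I.4}}
If $p^2(p-1)\mid2g$, then (a) holds for $m=p$. Conversely, each of (a), (b) and (c) provides a prime $p\mid m$ with $p^2\mid n\varphi(m)=2g$; in case (c) this is because $P$ is not cyclic. Since $p-1$ divides $\varphi(m)$, we get $p^2(p-1)\mid2g$. \qed

\section{Non-simple varieties and a non-abelian CM field}\label{sec:N}

\subsection{Proof of Theorem~\ref{I.3}(3)}
Suppose first that $\gcd(n,m)=1$, and let $A$ have a rational $\mu_m$-structure. Let $\delta\colon D^\times\to\Q(\zeta_m)^\times$ be the determinant on the $n$-dimensional $\Q(\zeta_m)$-vector space $H_1(A(\C),\Q)$. The group $G_K$ acts on $D$ through conjugation on the rational Tate module, where it commutes with $\Q(\zeta_m)$. So $\delta$ is $G_K$-invariant.

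Let $\xi$ be a class which comes from $\chi_v\in\Hom(G_{K_v},\mu_m)$ at each finite place $v$. The homomorphism $\delta(\xi)\colon G_K\to\Q(\zeta_m)^\times$ restricts to $\chi_v^n$, so it takes values in $\mu_m$ by Chebotarev's theorem. Write $\delta(\xi)=\chi^n$ with $\chi\in\Hom(G_K,\mu_m)$. Then $\chi$ restricts to $\chi_v$ for every $v$. By Lemma~\ref{lm:faltings} the class $\chi^{-1}\xi$ is trivial, so $\xi$ is $m$-atic.

Now let $p$ be a prime dividing $\gcd(n,m)$. Let $Q$ be the non-abelian group of order $p^3$ and exponent $p$. It has two irreducible representations of degree $p$ over $\Q(\zeta_p)$ with distinct central characters. Let $\rho_1,\rho_2\colon Q\to\mathrm{GL}_n(\Q(\zeta_m))$ be the direct sums of $n/p$ copies of them. On a non-central subgroup of order $p$, both are multiples of the regular representation. On the centre, they differ by a character of order $p$. Every character of $Q$ is trivial on the centre, so $\rho_2\not\simeq\chi\rho_1$ for all characters $\chi$ of $Q$.

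By Lemma~\ref{lm:type} there is a simple abelian variety $A_0$ over $\bar\Q$ of dimension $\varphi(m)/2$ with endomorphism algebra $\Q(\zeta_m)$. Choose a number field over which $A_0$ and its endomorphisms are defined. Embedding $Q$ in a symmetric group, we realize $Q$ as $\Gal(L/K)$ for a finite extension $K$ of this field. By Lemma~\ref{lm:disjoint} we may assume that $L/K$ is unramified at all finite places, so that its decomposition groups are cyclic.

Let $A$ and $B$ be the twists of $A_0^n$ by $\rho_1$ and $\rho_2$. Then $A$ has dimension $g$ and a rational $\mu_m$-structure. Over any extension of $K$, the variety $B$ is an $m$-atic twist of $A$ if and only if $\rho_2\simeq\chi\rho_1$ there for some Galois character $\chi$ with values in $\mu_m$. This holds over every $K_v$. Over $K$ such a character would factor through $Q$, which is impossible. \qed

\subsection{Proof of Theorem~\ref{I.5}(3)}
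Let $C=\Gal(\Q(\zeta_7)/\Q(\sqrt{-7}))$, which we identify with $\Gal(\Q(\zeta_7)^+/\Q)$. Put $R:=\mu_7\rtimes C$, for the natural action. Split embedding problems with abelian kernel over number fields have proper solutions \cite[\S9.6]{NSW}. So there is a Galois field $N_0\supset\Q(\zeta_7)^+$ with group $R$, such that restriction is the projection $R\to C$. It is totally real, as its degree is odd.

Apply Lemma~\ref{lm:prime} to $N:=N_0(\zeta_7)=N_0(\sqrt{-7})$ and $p=7$, and put $Z:=NE$. This is a CM field of degree $294$ with Galois group $\Gamma\times\langle\iota\rangle$, where
\[
\Gamma:=\Gal\big(Z/\Q(\sqrt{-7})\big)=R\times\ZZ/7\ZZ.
\]
The CM type $\Phi:=(\Gamma\smallsetminus\{1\})\cup\{\iota\}$ is invariant under conjugation. It has $146$ elements in $\Gamma$ and exactly one in $\Gamma\iota$, so it is primitive.

The projection $x\colon\Gamma\to\mu_7$ is a $1$-cocycle, and the projection $y\colon\Gamma\to\ZZ/7\ZZ$ is a homomorphism. Put $\alpha:=x\cup y\in H^2(\Gamma,\mu_7)$. On the Sylow subgroup $\mu_7\times\ZZ/7\ZZ$ it is given by a non-symmetric bilinear form, so $\alpha\ne0$. It vanishes on $R$, where $y=0$. It vanishes on every subgroup of order $7$, where $x$ and $y$ are linearly dependent homomorphisms, and hence on every cyclic subgroup.

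Each decomposition group of $Z/Z^\Gamma$ is cyclic or contained in $R$. So $\alpha\in S_7(Z,\Gamma)$ by Lemma~\ref{lm:brauer}. Theorem~\ref{I.2} now gives a geometrically simple $A$ of dimension $147$ with $D=Z$ for which the principle fails. Finally, $\mu_7^{G_K}=\mu_7^C=1$. \qed

\end{document}
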